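\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[margin=25mm]{geometry}
\usepackage[colorlinks]{hyperref}
\setlist[enumerate]{label=\textup{(\roman*)}}

\newcommand{\B}{\mathcal B}
\newcommand{\Sym}{\mathcal S}
\newcommand{\E}{\mathbb E}
\newcommand{\gR}{\mathscr R}
\newcommand{\gL}{\mathscr L}
\newcommand{\gH}{\mathscr H}
\newcommand{\gD}{\mathscr D}
\newcommand{\gJ}{\mathscr J}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\idrank}{idrank}
\DeclareMathOperator{\Reg}{Reg}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[equation]{Remark}

\title{Half-diagrams and sandwich semigroups in the Brauer category}
\author{Claude}
\date{Autonomous unpublished manuscript}

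\begin{document}
\maketitle

\begin{abstract}
A Brauer diagram $\sigma\in\B_{nm}$ makes the hom-set $\B_{mn}$ into a semigroup, with product $\alpha\star\beta=\alpha\sigma\beta$. \DJ ur\dj ev, Dolinka and East classified these sandwich semigroups up to isomorphism, counted their regular Green's classes and idempotents, and found their ranks, along with those of the regular subsemigroup, its ideals and the idempotent-generated subsemigroup. We give a short, self-contained proof of all these results. The enumeration comes from the transitivity of a symmetric group on perfect matchings, and the main structural facts from a single identity involving a transposition. No general theory of sandwich semigroups is needed, and the relevant theorems on Brauer monoids are obtained along the way.
\end{abstract}

\tableofcontents

\section{Introduction}\label{s:intro}

Brauer diagrams originate in the invariant theory of the classical groups \cite{Brauer,LZ}. The monoids they form have a well-developed combinatorial theory, much of it devoted to idempotents and to small generating sets \cite{MM,Enum,EG}. Diagrams with $m$ upper and $n$ lower vertices cannot be composed with one another when $m\neq n$, but they can be multiplied by placing a fixed diagram $\sigma$ between the factors. This gives the \emph{sandwich semigroup} $\B_{mn}^\sigma$, an instance of a construction studied for arbitrary categories in \cite{Matrices,Sandwich1}.

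\DJ ur\dj ev, Dolinka and East \cite{DDE} investigated sandwich semigroups in six diagram categories. Their principal result is a detailed determination of the Brauer case. It is stated there as a series of theorems, and our purpose is to give a simpler proof of the whole series, for all values of the parameters. The correspondence is as follows, with the numbering of the arXiv version of \cite{DDE}. (The other five categories are not considered here.)

\begin{center}
\begin{tabular}{lll}
Result & In \cite{DDE} & Here\\ \hline
Isomorphism classification & Theorem 6.4 & Theorem \ref{t:iso}\\
Rank of $\B_{mn}^\sigma$ & Theorems 6.8, 6.9 & Theorem \ref{t:rank}\\
Structure of $\Reg(\B_{mn}^\sigma)$ & Theorem 6.17, Corollary 6.19 & Theorem \ref{t:reg}\\
Number of idempotents & Theorem 6.21 & Theorem \ref{t:idem}\\
Ranks of $\Reg(\B_{mn}^\sigma)$ and $\E(\B_{mn}^\sigma)$ & Theorems 6.33, 6.34 & Theorem \ref{t:PE}\\
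Ideals of $\Reg(\B_{mn}^\sigma)$ & Theorem 6.41 & Theorem \ref{t:ideals}
\end{tabular}
\end{center}

The proof in \cite{DDE}, which is the only earlier one we know of, has three substantial ingredients. We replace each of them.
\begin{itemize}
\item Green's classes are counted in \cite{DDE} by verifying two recurrences for joins of equivalences, and then showing separately that the classes are evenly distributed. We observe that a certain map on perfect matchings commutes with a transitive group, so that its fibres have equal size (Lemma \ref{l:fibre}). The same observation counts the idempotents.
\item The regular subsemigroup is handled in \cite{DDE} by the general structure and rank theorems of \cite{Sandwich1}, after a property called MI-domination has been established by tracing paths in product graphs. We use an identity for transpositions (Lemma \ref{l:twist}) to show that it is a homomorphic image of the direct product of a rectangular band and a Brauer monoid. The ranks can then be read off.
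\item Theorems on Brauer monoids are imported into \cite{DDE} from \cite{MM,Enum,EG}. Here the generation of ideals by idempotents follows in a few lines from the same identity (Lemma \ref{l:proj}), and the remaining monoid results are special cases of what we prove.
\end{itemize}

Several of the tools are familiar. Cutting a diagram into two halves underlies the cellular structure of the Brauer algebra \cite{GL}, and Kauffman \cite{Kauffman} uses such factorisations to construct idempotents. The map in Lemma \ref{l:fibre} is an iterate of the canonical projection between sets of pairings; see \cite{Strahov}. Direct products of rectangular bands and monoids appear, under a different domination hypothesis, in work of Blyth and Hickey \cite{BH}. Further debts, including the steps retained from \cite{DDE}, are noted where they occur.

Section \ref{s:prelim} lists the textbook facts we assume. Section \ref{s:B} introduces the Brauer category and proves five lemmas about it. The theorems are deduced in Section \ref{s:sandwich}.

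\section{Preliminaries on semigroups}\label{s:prelim}

\subsection{Basic definitions}

All semigroups are finite. Two elements of a semigroup $T$ are $\gR$-, $\gL$- or $\gJ$-related if they generate the same right, left or two-sided ideal, respectively. Also $\gH=\gR\cap\gL$ and $\gD=\gR\vee\gL$. An element $x$ is \emph{regular} if $x\in xTx$. Recall that $\gD=\gJ$ in a finite semigroup, and that a $\gD$-class containing a regular element consists of regular elements \cite[Chapter 2]{Howie}.

We write $\Reg(T)$ and $E(T)$ for the sets of regular elements and of idempotents, and put $\E(T)=\langle E(T)\rangle$. The least size of a generating set is $\rank(T)$, and the least size of a generating set of idempotents, if there is one, is $\idrank(T)$. The symmetric group $\Sym_r$ has rank at most~$2$, and for $r\geq1$ it is generated by the transpositions $(j\ r)$. We interpret $(j\ j)$ as the identity.

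\subsection{Rectangular bands and groups}

For nonempty sets $U,V$ and a semigroup $G$, we give $U\times G\times V$ the product
\[
(u,g,v)(u_1,g_1,v_1)=(u,gg_1,v_1).
\]
If $G$ is a group, this is a $|U|\times|V|$ \emph{rectangular group} over $G$. If $G$ is trivial, it is a \emph{rectangular band}, and all its elements are idempotent. The following is well known; cf.~\cite{Ruskuc}.

\begin{lemma}\label{l:rect}
If $G$ is a group, $|V|\leq|U|$ and $\rank(G)\leq|U|$, then $U\times G\times V$ is generated by $|U|$ elements.
\end{lemma}

\begin{proof}
Choose a triple $(u,g_u,v_u)$ for each $u\in U$, so that the $g_u$ generate $G$ and the $v_u$ exhaust $V$. In a product of these triples, the first and last factors can be chosen to give any outer coordinates, and the factors in between to give any middle coordinate.
\end{proof}

\section{The Brauer category}\label{s:B}

\subsection{Diagrams and half-diagrams}

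Throughout, $m,n,p,q,r$ denote nonnegative integers \emph{of the same parity}, and sums over $q$ are restricted accordingly. We write $[n]=\{1,\ldots,n\}$ and $(2k-1)!!=1\cdot3\cdots(2k-1)$, with $(-1)!!=1$.

The set $\B_{mn}$ consists of the $(m+n-1)!!$ perfect matchings, or \emph{diagrams}, on $[m]\cup[n]'$. An edge inside $[m]$ is an \emph{upper arc}, an edge inside $[n]'$ is a \emph{lower arc}, and any other edge is a \emph{transversal}. The \emph{rank} of a diagram is its number of transversals, and its \emph{kernel} is its set of upper arcs. The product $\alpha\beta$ is formed by identifying the lower row of $\alpha$ with the upper row of $\beta$, matching the two ends of each resulting path, and discarding loops. This defines the \emph{Brauer category}, whose identity morphisms are all written $1$.

Exchanging the two rows is an involution $\alpha\mapsto\alpha^*$, with $(\alpha\beta)^*=\beta^*\alpha^*$. The diagrams of rank $n$ in the \emph{Brauer monoid} $\B_n=\B_{nn}$ form the group $\Sym_n$, in which $g^*=g^{-1}$. Two facts are immediate from the definitions.
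\begin{enumerate}[label=\textup{(B\arabic*)}]
\item\label{B1} The upper arcs of $\alpha$ and the lower arcs of $\beta$ are arcs of $\alpha\beta$. In particular, the rank of a product is at most that of any factor.
\item\label{B2} Diagrams $\alpha,\beta\in\B_{mn}$ have equal rank if and only if $\beta\in\Sym_m\alpha\Sym_n$.
\end{enumerate}

For $q\leq m$, let $F_{mq}$ be the set of elements of $\B_{mq}$ of rank $q$, that is, with no lower arcs. We call these \emph{half-diagrams}. The standard one, $\iota_{mq}$, has transversals $\{i,i'\}$ for $i\leq q$, and arcs $\{q+1,q+2\},\ldots,\{m-1,m\}$. Clearly
\[
F_{mq}=\Sym_m\iota_{mq},\qquad \iota_{mr}\iota_{rq}=\iota_{mq},\qquad x^*x=1\quad\text{for all }x\in F_{mq}.
\]
The group $\Sym_q$ acts freely on the right of $F_{mq}$ by renumbering the transversals. Two half-diagrams lie in the same orbit exactly when they have the same kernel, so the number of orbits is
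\[
\kappa(m,q)=\binom mq(m-q-1)!!.
\]
Numbering the transversals of a diagram and cutting each in two gives a third fact.
\begin{enumerate}[label=\textup{(B\arabic*)},start=3]
\item\label{B3} The diagrams of rank $q$ in $\B_{mn}$ are the products $xy^*$ with $x\in F_{mq}$ and $y\in F_{nq}$. The arcs of $xy^*$ are those of $x$ and $y^*$, so it determines the orbits $x\Sym_q$ and $y\Sym_q$.
\end{enumerate}
In particular, $\alpha\alpha^*\alpha=\alpha$ for every diagram $\alpha$.

\subsection{Counting and factorising}

The first lemma is the source of our enumeration. Its proof allows upper vertices to be exchanged with lower ones, so it is important that no condition is placed on the rank of $u$.

\begin{lemma}\label{l:fibre}
If $a\in F_{mr}$ and $u\in\B_{rq}$, then the equation $a^*x=u$ has exactly $\frac{(m+q-1)!!}{(r+q-1)!!}$ solutions $x\in\B_{mq}$.
\end{lemma}

\begin{proof}
After permuting $[m]$, we may take $a=\iota_{mr}$. Then $a^*x$ is found by adding the edges $\{r+1,r+2\},\ldots,\{m-1,m\}$ to $x$, and recording which vertices of $[r]\cup[q]'$ are connected. This operation commutes with all permutations of $[r]\cup[q]'$, and these act transitively on $\B_{rq}$. Hence every fibre has size $|\B_{mq}|/|\B_{rq}|$.
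\end{proof}

Next comes the identity mentioned in the introduction. It is a form of the standard relation that removes a curl from a strand.

\begin{lemma}\label{l:twist}
If $t=(j\ k)\in\Sym_m$ with $k>q$, then $\iota_{mq}^*\,t\,\iota_{mq}=1$.
\end{lemma}

\begin{proof}
The product is a perfect matching of $[q]\cup[q]'$ containing $\{i,i'\}$ for each $i\in[q]\setminus\{j\}$, since $t$ fixes $i$. If any vertices remain, they are $j$ and $j'$, and must be matched with each other.
\end{proof}

\begin{lemma}\label{l:factor}
Let $a=\iota_{mr}$ and $x\in\B_{mq}$, and suppose $u=a^*x$ has rank $q$. Then $x=\lambda u$ for some $\lambda\in\B_{mr}$ with $a^*\lambda=1$.
\end{lemma}

\begin{proof}
We use induction on $m$, taking $\lambda=1$ when $m=r$. For $m>r$, write $a=ca_1$, where $c=\iota_{m,m-2}$ and $a_1=\iota_{m-2,r}$. The vertices $m-1$ and $m$ do not both lie on transversals of $x$, as $a^*$ would join these into a lower arc of $u$. So $x$ has an upper arc $\{i,j\}$, where $\{i,k\}=\{m-1,m\}$. Put $t=(j\ k)$. Then $tx$ has the arc $\{m-1,m\}$, which means that $x=tcx_1$ for some $x_1\in\B_{m-2,q}$.

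Lemma \ref{l:twist} gives $c^*tc=1$, so $u=a_1^*x_1$. By induction, $x_1=\lambda_1u$ with $a_1^*\lambda_1=1$. Now $\lambda=tc\lambda_1$ satisfies $x=\lambda u$ and $a^*\lambda=a_1^*(c^*tc)\lambda_1=1$.
\end{proof}

\subsection{Generation}

The next lemma is a version of \cite[Lemma 6.7]{DDE}.

\begin{lemma}\label{l:down}
Let $\sigma\in\B_{nm}$ have rank $r<m$, and suppose $q\leq r$ and $q<n$. Then every element of $\B_{mn}$ of rank $q$ has the form $\beta\sigma\gamma$, with $\beta,\gamma\in\B_{mn}$ of rank $q+2$.
\end{lemma}

\begin{proof}
By \ref{B2}, we may take $\sigma=\iota_{nr}\iota_{mr}^*$, and need only find one such product of rank $q$. Let $\beta$ be any diagram whose transversals are $\{i,i'\}$ for $i\leq q$, together with $\{m-1,(n-1)'\}$ and $\{m,n'\}$. The first $q$ of these survive in $\beta\sigma\beta$. The last two are joined into a lower arc of $\sigma\beta$, since $r<m$. Thus $q\leq\rank(\beta\sigma\beta)\leq\rank(\sigma\beta)\leq q$.
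\end{proof}

Let $I_q(\B_r)$ be the ideal of $\B_r$ consisting of the diagrams of rank at most $q$. For $u\in F_{rq}$, the idempotent $uu^*$ is called a \emph{projection}. It depends only on the orbit $u\Sym_q$.

\begin{lemma}\label{l:proj}
If $q<r$, then $I_q(\B_r)$ is generated by the projections $uu^*$ with $u\in F_{rq}$.
\end{lemma}

\begin{proof}
Let $u,v\in F_{rq}$ and $\iota=\iota_{rq}$. Write $u=g\iota$ and $v=gt_1\cdots t_k\iota$, where $g\in\Sym_r$ and each $t_i$ has the form $(j\ r)$. Put $u_i=gt_1\cdots t_i\iota$. By Lemma \ref{l:twist} we have $u_{i-1}^*u_i=\iota^*t_i\iota=1$, and so
\[
uv^*=(u_0u_0^*)(u_1u_1^*)\cdots(u_ku_k^*).
\]
This gives every diagram of rank $q$. For $p<q$, Lemma \ref{l:down}, applied with any $\sigma\in\B_r$ of rank $p+2$, expresses each diagram of rank $p$ as a product of three of rank $p+2$.
\end{proof}

\begin{rem}
Idempotent generation of these ideals is due to Maltcev and Mazorchuk \cite{MM} for $q=r-2$, and to East and Gray \cite{EG} in general. The idea of obtaining permutations from idempotents one transposition at a time also occurs in \cite{Twisted}.
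\end{rem}

\section{Sandwich semigroups in the Brauer category}\label{s:sandwich}

Fix $\sigma\in\B_{nm}$ of rank $r$, and let $S=\B_{mn}^\sigma$ be the set $\B_{mn}$ under $\alpha\star\beta=\alpha\sigma\beta$. The involution is an anti-isomorphism $S\to\B_{nm}^{\sigma^*}$, so nothing is lost when we assume $m\geq n$ in calculating ranks.

If $\sigma=g\tau h$ with $g\in\Sym_n$ and $h\in\Sym_m$, then $\alpha\mapsto h\alpha g$ is an isomorphism $S\to\B_{mn}^\tau$. So by \ref{B2}, the triple $(m,n,r)$ determines $S$ up to isomorphism, and we may take
\[
\sigma=ba^*,\qquad\text{where}\qquad a=\iota_{mr}\quad\text{and}\quad b=\iota_{nr}.
\]
There is then a homomorphism
\[
S\to\B_r:\alpha\mapsto\ol\alpha=a^*\alpha b.
\]
Note that $S=\B_r$ when $m=n=r$. Our lower bounds on ranks use a standard observation.

\begin{lemma}\label{l:lower}
Let $T$ be a subsemigroup of $S$, and let $\alpha$ have the largest rank among the elements of $T$. Then every generating set of $T$ contains a diagram with the same rank and kernel as $\alpha$.
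\end{lemma}

\begin{proof}
Write $\alpha$ as a product of generators. By \ref{B1}, the kernel of the first factor is contained in that of $\alpha$, and by maximality of the rank it is no smaller.
\end{proof}

\subsection{Isomorphism classes}

The use of the minimal ideal in the following proof is taken from \cite{DDE}. We detect $r$ by counting products, which makes it unnecessary to know the subgroups of $S$.

\begin{thm}\label{t:iso}
Let $\sigma\in\B_{nm}$ and $\tau\in\B_{lk}$ have ranks $r$ and $s$. The semigroups $\B_{mn}^\sigma$ and $\B_{kl}^\tau$ are isomorphic in precisely the following cases:
\begin{enumerate}
\item $(m,n,r)=(k,l,s)$;
\item $m+n\leq2$ and $k+l\leq2$;
\item $\{(m,n,r),(k,l,s)\}=\{(2t,0,0),(2t-1,1,1)\}$ for some $t\geq1$;
\item $\{(m,n,r),(k,l,s)\}=\{(0,2t,0),(1,2t-1,1)\}$ for some $t\geq1$.
\end{enumerate}
\end{thm}

\begin{proof}
The set $S\star S$ consists of all diagrams of rank at most $r$. Indeed, if $xy^*$ is as in \ref{B3} with $q\leq r$, then $xy^*=(x\iota_{nq}^*)\star(\iota_{mq}y^*)$. So for given $m$ and $n$, the number $|S\star S|$ determines $r$.

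The diagrams of least rank $z\in\{0,1\}$ form an ideal of $S$. Since $\B_z$ is trivial, each has a unique expression $xy^*$ as in \ref{B3}, and $xy^*\star x_1y_1^*=xy_1^*$. This ideal is therefore a rectangular band, and hence is the minimal ideal. Its dimensions are $f(m)\times f(n)$, where $f(m)=\kappa(m,z)$. Explicitly,
\[
f(0)=1\qquad\text{and}\qquad f(2t-1)=f(2t)=(2t-1)!!\quad\text{for }t\geq1.
\]

We have seen that (i) is sufficient. In cases (ii)--(iv), both semigroups equal their minimal ideals, and the dimensions agree.

Conversely, suppose the semigroups are isomorphic and (ii) fails. Comparing sizes gives $m+n=k+l>2$. If $m=k$, then $n=l$, and so $r=s$. Otherwise, say $m-k=l-n>0$. As $f(k)=f(m)$ and $f(n)=f(l)$, each of the pairs $(k,m)$ and $(n,l)$ has the form $(0,1)$, $(0,2)$ or $(2t-1,2t)$. They are not both $(0,2)$, since $m+n>2$, so their common difference is $1$. Then $k$ and $n$ have opposite parities, so one pair is $(0,1)$ and the other is $(2t-1,2t)$. The ranks are now forced, and (iii) or (iv) holds.
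\end{proof}

\subsection{The rank of $\B_{mn}^\sigma$}

\begin{thm}\label{t:rank}
\begin{enumerate}
\item If $r<n\leq m$, then the diagrams of rank greater than $r$ generate $S$, and belong to every generating set. Consequently
\[
\rank(S)=\sum_{r<q\leq n}\kappa(m,q)\,\kappa(n,q)\,q!.
\]
\item If $r=n<m$, then $\rank(S)=\binom mn(m-n-1)!!$.
\end{enumerate}
\end{thm}

\begin{proof}
(i) These diagrams generate $S$ by Lemma \ref{l:down}, and none of them lies in $S\star S$. A diagram of rank $q$ is specified by its upper arcs, its lower arcs and a bijection between two $q$-element sets, which gives the formula.

(ii) Lemma \ref{l:lower} gives $\rank(S)\geq\kappa(m,n)$, and Lemma \ref{l:down} shows that $F_{mn}$ generates $S$. Here $b=1$, so $\alpha\star\beta=\alpha\ol\beta$. It is therefore enough to choose one element from each of the $\kappa(m,n)$ orbits of $\Sym_n$ on $F_{mn}$, in such a way that their images in $\B_n$ include generators $g,h$ of $\Sym_n$. Any choice works for $n=0$. For $n\geq1$ we include $ag$ and $(1\ m)ah$. These have different kernels, and their images are $g$ and $h$ by Lemma \ref{l:twist}.
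\end{proof}

\subsection{The regular subsemigroup}

Put $P=\Reg(S)$. For $q\leq r$ and $u\in F_{rq}$, let
\[
X_u=\{x\in\B_{mq}:a^*x=u\}\qquad\text{and}\qquad Y_u=\{y\in\B_{nq}:b^*y=u\}.
\]
These sets consist of half-diagrams, by \ref{B1}. By Lemma \ref{l:fibre}, their sizes are
\[
M_q=\frac{(m+q-1)!!}{(r+q-1)!!}\qquad\text{and}\qquad N_q=\frac{(n+q-1)!!}{(r+q-1)!!}.
\]
When $u$ is the identity of $\B_r$, we simply write $X$ and $Y$. For $\lambda\in X$ and $\rho\in Y$ we have $\rho^*\sigma\lambda=1$. Hence
\[
\theta:X\times\B_r\times Y\to S:(\lambda,w,\rho)\mapsto\lambda w\rho^*
\]
is a homomorphism. It satisfies $\ol{\theta(\lambda,w,\rho)}=w$.

\begin{prop}\label{p:cover}
The following are equivalent for $\alpha\in S$:
\begin{enumerate}
\item $\alpha\in P$;
\item $\rank(\ol\alpha)=\rank(\alpha)$;
\item $\alpha$ lies in the image of $\theta$.
\end{enumerate}
In particular, $P$ is a regular subsemigroup of $S$.
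\end{prop}

\begin{proof}
(i)$\Rightarrow$(ii). If $\alpha=\alpha\star\beta\star\alpha$, then $\alpha=\alpha\sigma\beta(\sigma\alpha\sigma)\beta\sigma\alpha$, where $\sigma\alpha\sigma=b\ol\alpha a^*$. So each of $\alpha$ and $\ol\alpha$ is a factor of the other.

(ii)$\Rightarrow$(iii). Write $\alpha=xy^*$ as in \ref{B3}, and put $u=a^*x$ and $v=b^*y$. Since $\ol\alpha=uv^*$ has rank $q$, so do $u$ and $v$. Lemma \ref{l:factor} gives $x=\lambda u$ and $y=\rho v$ with $\lambda\in X$ and $\rho\in Y$. Thus $\alpha=\lambda\ol\alpha\rho^*$.

(iii)$\Rightarrow$(i). Since $\B_r$ is regular, so are $X\times\B_r\times Y$ and its image.
\end{proof}

For $q\leq r$, let $D_q=\{\alpha\in P:\rank(\alpha)=q\}$, and fix a set $U_q$ of representatives for the $\kappa(r,q)$ orbits of $\Sym_q$ on $F_{rq}$. The next lemma gives explicit Rees coordinates on $D_q$.

\begin{lemma}\label{l:coord}
\begin{enumerate}
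\item The elements of $D_q$ are the products $xgy^*$ with $x\in X_u$, $g\in\Sym_q$ and $y\in Y_v$, where $u,v\in U_q$. This expression is unique, and two elements have the same kernel if and only if they have the same $x$.
\item Two elements of $D_q$ are $\gR$-related if and only if they have the same $x$, and $\gL$-related if and only if they have the same $y$. This holds both in $P$ and in $S$.
\item The sets $D_q$ are the $\gD$-classes of $P$, and the regular $\gD$-classes of $S$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Write a diagram of rank $q$ as $\alpha=x_0y_0^*$, using \ref{B3}. By Proposition \ref{p:cover}, it is regular exactly when $a^*x_0$ and $b^*y_0$ lie in $F_{rq}$. In that case, since $\Sym_q$ acts freely on $F_{rq}$, the orbit $x_0\Sym_q$ contains exactly one $x$ with $a^*x\in U_q$. Likewise $y_0\Sym_q$ contains exactly one $y$ with $b^*y\in U_q$. Then $\alpha=xgy^*$ for some $g\in\Sym_q$, and necessarily $g=x^*\alpha y$. The two orbits correspond to the sets of upper and lower arcs of $\alpha$, which gives the remaining claims.

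(ii) By \ref{B1}, $\gR$-related elements have the same kernel. For the converse, note that
\begin{equation}\label{e:prod}
xgy^*\star x_1hy_1^*=x\,(g\,v^*u\,h)\,y_1^*\qquad\text{whenever $y\in Y_v$ and $x_1\in X_u$.}
\end{equation}
Taking $x_1=av\in X_v$, the product is $xghy_1^*$. So every element of $D_q$ with first coordinate $x$ lies in $xgy^*\star D_q$. The statement for $\gL$ is dual.

(iii) By (ii), any two elements of $D_q$ are $\gD$-related. Rank and regularity are both constant on $\gD$-classes.
\end{proof}

Following \cite{DDE}, for each of Green's relations $\mathscr K$ we say that $\alpha,\beta\in P$ are $\widehat{\mathscr K}$-related if $\ol\alpha$ and $\ol\beta$ are $\mathscr K$-related in $\B_r$.

\begin{thm}\label{t:reg}
Let $q\leq r$.
\begin{enumerate}
\item There are $\kappa(r,q)$ $\widehat\gR$-classes in $D_q$, each a union of $M_q$ $\gR$-classes.
\item There are $\kappa(r,q)$ $\widehat\gL$-classes in $D_q$, each a union of $N_q$ $\gL$-classes.
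\item There are $\kappa(r,q)^2$ $\widehat\gH$-classes in $D_q$, each a union of $M_qN_q$ $\gH$-classes.
\item The $\gH$-classes in $D_q$ have $q!$ elements, and those that are groups are copies of $\Sym_q$.
\item The $\gH$-class of $\alpha\in D_q$ is a group exactly when that of $\ol\alpha$ in $\B_r$ is. The $\widehat\gH$-class of $\alpha$ is then an $M_q\times N_q$ rectangular group over $\Sym_q$.
\end{enumerate}
Consequently, $|P|=\sum_{q\leq r}\kappa(r,q)^2M_qN_q\,q!$.
\end{thm}

\begin{proof}
If $\alpha=xgy^*$ with $x\in X_u$ and $y\in Y_v$, as in Lemma \ref{l:coord}, then $\ol\alpha=ugv^*$. By the case $m=n=r$ of that lemma, the $\widehat\gR$-, $\widehat\gL$- and $\widehat\gH$-classes are obtained by fixing $u$, $v$ and $(u,v)$, respectively. The $\gR$-, $\gL$- and $\gH$-classes are obtained by fixing $x$, $y$ and $(x,y)$. All the counts follow.

Now put $w=v^*u\in\B_q$, and consider \eqref{e:prod}. If $w\notin\Sym_q$, then $\alpha\star\alpha$ and $\ol\alpha^{\,2}$ have rank less than $q$, so neither $\gH$-class is a group. If $w\in\Sym_q$, then $xgy^*\mapsto(x,gw,y)$ is an isomorphism from the $\widehat\gH$-class of $\alpha$ onto $X_u\times\Sym_q\times Y_v$, taking the $\gH$-classes to the groups $\{x\}\times\Sym_q\times\{y\}$. In the same way, $ugv^*\mapsto gw$ maps the $\gH$-class of $\ol\alpha$ isomorphically onto $\Sym_q$.
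\end{proof}

\begin{thm}\label{t:idem}
We have $|E(S)|=\sum_{q\leq r}|E(D_q)|$, where
\[
|E(D_q)|=\binom rq\frac{(r-q-1)!!\,(m+q-1)!!\,(n+q-1)!!}{(r+q-1)!!\,(2q-1)!!}.
\]
\end{thm}

\begin{proof}
Every idempotent lies in $P$. By the previous proof, a pair $(u,v)\in U_q\times U_q$ contributes $M_qN_q$ idempotents if $v^*u\in\Sym_q$, and none otherwise. The orbit $u\Sym_q$ contains exactly one solution $z$ of $v^*z=1$ in the first case, and none in the second. Every solution $z\in\B_{rq}$ lies in $F_{rq}$, so Lemma \ref{l:fibre} shows that each $v$ belongs to $\frac{(r+q-1)!!}{(2q-1)!!}$ contributing pairs. Multiplying by $\kappa(r,q)M_qN_q$ gives the result.
\end{proof}

\subsection{The ranks of $\Reg(\B_{mn}^\sigma)$ and $\E(\B_{mn}^\sigma)$}

By Theorem \ref{t:reg}, the top class $D_r=\theta(X\times\Sym_r\times Y)$ is an $M_r\times N_r$ rectangular group over $\Sym_r$. Its idempotents form the $M_r\times N_r$ rectangular band $B=\theta(X\times\{1\}\times Y)$.

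\begin{lemma}\label{l:lift}
Let $T$ be a subsemigroup of $P$ containing $B$. If $\alpha\in P$ and $\ol\alpha=\ol\beta$ for some $\beta\in T$, then $\alpha\in T$.
\end{lemma}

\begin{proof}
By Proposition \ref{p:cover}, there are $\lambda\in X$ and $\rho\in Y$ with $\alpha=\lambda\ol\beta\rho^*=\lambda\rho^*\star\beta\star\lambda\rho^*$.
\end{proof}

\begin{rem}
The idempotent $\varepsilon=\lambda\rho^*$ satisfies $\sigma\varepsilon\sigma=\sigma$, so it is a mid-identity of $S$. The case $\beta=\alpha$ of this calculation therefore recovers the MI-domination of $P$ \cite[Proposition 6.29]{DDE}.
\end{rem}

\begin{thm}\label{t:PE}
Suppose $m\geq n$.
\begin{enumerate}
\item Unless $m=n=r$, the rank of $P$ is $M_r$ for $r\leq1$, and $M_r+1$ for $r\geq2$.
\item In all cases, $\E(S)=B\cup(P\setminus D_r)$ and $\rank(\E(S))=\idrank(\E(S))=M_r+\binom r2$.
\end{enumerate}
\end{thm}

\begin{proof}
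Both $P$ and $\E(S)$ contain $B$, whose elements have $M_r$ different kernels. By Lemma \ref{l:lower}, each of these semigroups needs at least $M_r$ generators of rank $r$. If $r\leq1$, then $P=B$, and both parts follow from Lemma \ref{l:rect}. So let $r\geq2$.

(i) Here $m\geq r+2$, so $M_r\geq2r+1>\rank(\Sym_r)$. By Lemma \ref{l:rect}, $D_r$ is generated by $M_r$ elements. As $D_r$ is a proper subsemigroup of $P$, a generator outside it is also needed. Any $\alpha\in D_{r-2}$ will do: by \ref{B2} and Lemma \ref{l:proj}, the set $\Sym_r\cup\{\ol\alpha\}$ generates $\B_r$, so Lemma \ref{l:lift} applies.

(ii) The set $T=B\cup(P\setminus D_r)$ is the preimage in $P$ of the monoid $\{1\}\cup I_{r-2}(\B_r)$, so it is a subsemigroup containing $E(S)$. Take $M_r$ generators of $B$, and one idempotent $\theta(\lambda,uu^*,\rho)$ for each of the $\kappa(r,r-2)=\binom r2$ elements $u\in U_{r-2}$. By Lemmas \ref{l:proj} and \ref{l:lift}, these idempotents generate $T$. So $T=\E(S)$, and we have the upper bound.

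In any generating set of $T$, the elements of rank $r$ map to $1$, so the images of the others generate $I_{r-2}(\B_r)$. By Lemma \ref{l:lower}, applied in $\B_r$, there are at least $\binom r2$ of these others.
\end{proof}

\subsection{Ideals of the regular subsemigroup}

For $q\leq r$, Proposition \ref{p:cover} shows that
\[
I_q=\{\alpha\in P:\rank(\alpha)\leq q\}=\theta\big(X\times I_q(\B_r)\times Y\big).
\]
These are all the ideals of $P$. Indeed, the projections $e_q=\iota_{rq}\iota_{rq}^*$ satisfy $e_p=e_pe_q$ for $p\leq q$, and applying $\theta$ shows that an ideal containing the $\gJ$-class $D_q$ also contains $D_p$. As in \cite{DDE}, we generate a proper ideal by a union of rectangular bands.

\begin{thm}\label{t:ideals}
Suppose $m\geq n$ and $q<r$. Then $I_q$ is generated by $E(D_q)$, and
\[
\rank(I_q)=\idrank(I_q)=\kappa(r,q)M_q=\binom rq\frac{(r-q-1)!!\,(m+q-1)!!}{(r+q-1)!!}.
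\]
\end{thm}

\begin{proof}
Since $\theta$ is a homomorphism, Lemma \ref{l:proj} shows that $I_q$ is generated by the elements
\[
\theta(\lambda,uu^*,\rho)=(\lambda u)(\rho u)^*\qquad\text{with $\lambda\in X$, $u\in U_q$ and $\rho\in Y$.}
\]
Such an element lies in the subset $B_u=\{xy^*:x\in X_u,\ y\in Y_u\}$ of $D_q$. By \eqref{e:prod}, $B_u$ is an $M_q\times N_q$ rectangular band, so by Lemma \ref{l:rect} it is generated by $M_q$ idempotents. Hence $I_q$ is generated by $\kappa(r,q)M_q$ idempotents from $D_q$.

By Lemma \ref{l:coord}, the elements of $D_q$ have $\kappa(r,q)M_q$ different kernels. So by Lemma \ref{l:lower}, no smaller set generates $I_q$.
\end{proof}

\begin{thebibliography}{99}\footnotesize

\bibitem{BH} T.~S. Blyth and J.~B. Hickey. RP-dominated regular semigroups. \emph{Proc. Roy. Soc. Edinburgh Sect. A}, 99:185--191, 1984.

\bibitem{Brauer} R.~Brauer. On algebras which are connected with the semisimple continuous groups. \emph{Ann. of Math. (2)}, 38:857--872, 1937.

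\bibitem{Sandwich1} I.~Dolinka, I.~\DJ ur\dj ev, J.~East, P.~Honyam, K.~Sangkhanan, J.~Sanwong and W.~Sommanee. Sandwich semigroups in locally small categories I: foundations. \emph{Algebra Universalis}, 79, 2018. arXiv:1710.01890.

\bibitem{Matrices} I.~Dolinka and J.~East. Semigroups of rectangular matrices under a sandwich operation. \emph{Semigroup Forum}, 96:253--300, 2018. arXiv:1503.03139.

\bibitem{Twisted} I.~Dolinka and J.~East. Twisted Brauer monoids. \emph{Proc. Roy. Soc. Edinburgh Sect. A}, 148:731--750, 2018. arXiv:1510.08666.

\bibitem{Enum} I.~Dolinka, J.~East, A.~Evangelou, D.~FitzGerald, N.~Ham, J.~Hyde and N.~Loughlin. Enumeration of idempotents in diagram semigroups and algebras. \emph{J. Combin. Theory Ser. A}, 131:119--152, 2015. arXiv:1408.2021.

\bibitem{DDE} I.~\DJ ur\dj ev, I.~Dolinka and J.~East. Sandwich semigroups in diagram categories. \emph{Internat. J. Algebra Comput.}, 31, 2021. arXiv:1910.10286.

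\bibitem{EG} J.~East and R.~D. Gray. Diagram monoids and Graham--Houghton graphs: idempotents and generating sets of ideals. \emph{J. Combin. Theory Ser. A}, 146:63--128, 2017. arXiv:1404.2359.

\bibitem{GL} J.~J. Graham and G.~I. Lehrer. Cellular algebras. \emph{Invent. Math.}, 123:1--34, 1996.

\bibitem{Howie} J.~M. Howie. \emph{Fundamentals of Semigroup Theory}. Clarendon Press, Oxford, 1995.

\bibitem{Kauffman} L.~H. Kauffman. Idempotents in the Temperley-Lieb monoid and other categories. Preprint, 2026. arXiv:2609.34282.

\bibitem{LZ} G.~I. Lehrer and R.~B. Zhang. The Brauer category and invariant theory. \emph{J. Eur. Math. Soc.}, 17:2311--2351, 2015.

\bibitem{MM} V.~Maltcev and V.~Mazorchuk. Presentation of the singular part of the Brauer monoid. \emph{Math. Bohem.}, 132:297--323, 2007.

\bibitem{Ruskuc} N.~Ru\v skuc. On the rank of completely $0$-simple semigroups. \emph{Math. Proc. Cambridge Philos. Soc.}, 116:325--338, 1994.

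\bibitem{Strahov} E.~Strahov. Z-measures on partitions related to the infinite Gelfand pair $(S(2\infty),H(\infty))$. \emph{J. Algebra}, 323:349--370, 2010. arXiv:0904.1719.

\end{thebibliography}

\end{document}
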